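\documentclass[12pt]{article}

\usepackage{algorithm,algorithmic}
\usepackage{bm}
\usepackage{mathtools}
\usepackage{float}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\bm{1}}
\newcommand{\ot}{\widetilde{O}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\cut}{\mathrm{Cut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal Testing of Markov Chains Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider identity testing of a Markov chain on $n$ states. Given one trajectory with unknown transition matrix $\bm Q$, we must decide whether $\bm Q$ equals a known matrix $\bm P$ or is $\epsilon$-far from it in the distance of Daskalakis, Dikkala and Gravin. For symmetric chains they conjectured that the required length is $\Theta(n/\epsilon)$. The best bound free of hitting times has been $\ot(n/\epsilon^4)$, due to Cherapanamjeri and Bartlett.

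We prove the conjecture, with no logarithmic factors, and we remove the assumption of symmetry. A polynomial time test succeeds with $O(n/\epsilon)$ samples for all transition matrices $\bm P$ and $\bm Q$ and every starting state, and this is optimal for all $n\ge2$ and $\epsilon\in(0,1]$. The test combines a $\chi^2$ statistic with a count of cut times of the trajectory.
\end{abstract}

\section{Introduction}

Goodness-of-fit testing asks whether observed data agree with a proposed model. For independent samples from a discrete distribution, the amount of data needed is known up to constant factors. Much less is known for dependent data, even for a single trajectory of a finite Markov chain. The observer cannot choose which states to sample, and the number of samples obtained from a state depends on the very transitions that are being tested.

Daskalakis, Dikkala and Gravin \cite{DDG18} formulated this problem using a distance that measures how quickly trajectories of two chains become distinguishable. For symmetric chains on $n$ states at distance $\epsilon$, they proved a lower bound of $\Omega(n/\epsilon)$ and conjectured that it is tight. Their upper bound is $\ot(n/\epsilon+\mathrm{HitT}(\bm P))$, where the hitting time $\mathrm{HitT}(\bm P)$ of the reference chain can be arbitrarily large. Cherapanamjeri and Bartlett \cite{CB19} obtained $\ot(n/\epsilon^4)$ with no hitting time, and asked whether $n/\epsilon$ can be reached. Fried and Wolfer \cite{FW22} extended their method to reversible chains whose stationary distributions agree up to a factor $1\pm\epsilon/2$. The resulting bound is $\ot(1/(\pi_\star\epsilon^4))$, where $\pi_\star\le 1/n$ is the least stationary probability.

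All of these tests extract independent samples from the trajectory. To do so they must wait until each state of some prescribed set has been seen a prescribed number of times, and this wait is the source of the extra factors.

In this work we show that $\Theta(n/\epsilon)$ is the sample complexity for all Markov chains. Neither chain has to be symmetric, reversible or irreducible, and no stationary probability enters the bound. We use every transition, however unevenly the states are visited, and we prove that a $\chi^2$ statistic together with three further checks controls the log-likelihood ratio against any fixed alternative. There are two difficulties:
\begin{enumerate}
\item The rows of the table of transition counts have random sizes and depend on one another.
\item Without symmetry, most of the likelihood ratio may come from transitions that occur only once, and these barely move the $\chi^2$ statistic.
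\end{enumerate}

For the first, we stop the trajectory at a geometric time and attach exponential holding times. Each row then has an exact Poisson description. Conditioning on the visits to two states shows that their contributions to the statistic have covariance $O(1)$, whatever the chain. This already settles the symmetric case, with a linear time test.

For the second, we use cut steps, which are steps before and after which a path visits disjoint sets of states. We show that if a chain makes many transitions of some kind but seldom makes two of them from the same state, then most of them are cut steps of a long stretch of the trajectory. We also show that no chain can have many cut steps along transitions that are improbable under its own law. Counting such steps therefore exposes the alternatives that the $\chi^2$ statistic misses.

\textbf{Related Work: } The asymptotic theory of $\chi^2$ tests for Markov chains goes back to \cite{Bar51,AG57,Bil61}. Our statistic is that of Acharya, Daskalakis and Kamath \cite{ADK15}, with local times in place of the sample size. For independent samples, \cite{DKW18} used it to test in Hellinger distance. The distance between chains comes from a formula of Kazakos \cite{Kaz78}.

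Wolfer and Watanabe \cite{WW23} gave a reduction from reversible to symmetric chains that recovers much of \cite{FW22}. The papers \cite{WK20,CDL21} use the largest total variation distance between corresponding rows, for which the dependence on stationary probabilities or cover times is unavoidable. Sequential tests that are optimal as the error probability tends to zero appear in \cite{SSABK26}.

Cut times of transient chains are studied in \cite{JP96,JLP08,HH22}, and our Lemma~\ref{lem:repeat} follows that literature in locating them through hitting probabilities. In Section~\ref{sec:large} we condition on a small random set of states to gain concentration. This idea is borrowed from the pinning lemma of \cite{Mon08,RT12}. Our proofs use only standard facts about Markov chains, Poisson processes and nonnegative matrices.

\section{Preliminaries}

Matrices are written in bold, and $\rho(\bm M)$ is the spectral radius of $\bm M$. The letter $C$ denotes an absolute constant that may change from line to line. Logarithms are natural, and $z_+=\max(z,0)$.

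\begin{definition}[Distance between Markov Chains \cite{DDG18}]
For stochastic matrices $\bm P,\bm Q$ on $[n]$, let $\sq(\bm P,\bm Q)_{ij}=\sqrt{P_{ij}Q_{ij}}$ and $\dist(\bm P,\bm Q)=1-\rho(\sq(\bm P,\bm Q))$.
\end{definition}

\subsection{Killed Markov Chains}

\begin{definition}[Killed Chain]
Let $\bm K$ be a nonnegative matrix with row sums at most $1$ and $\rho(\bm K)<1$. The killed chain with matrix $\bm K$ starts from an arbitrary distribution. At state $i$ it holds for an independent $\mathrm{Exp}(1)$ time. It then steps to $j$ with probability $K_{ij}$, where $j=i$ is allowed, or dies with the remaining probability. We write $X_0,\dots,X_T$ for its trajectory.
\end{definition}

Let $N_{ij}$ be the number of steps from $i$ to $j$, and let $N(B)=\sum_{(i,j)\in B}N_{ij}$ for a set $B$ of pairs. The \emph{local time} $\ell_i$ is the total holding time at $i$. Sums involving local times run over visited states only. Let $u_i$ be the probability of visiting $i$, and put
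\begin{equation}\label{eq:notation}
g^{\bm K}_i=\big((\bm I-\bm K)^{-1}\big)_{ii},\qquad x_{ij}=g_i^{\bm K}K_{ij},\qquad y_i=\ell_i/g_i^{\bm K}.
\end{equation}
Since $g_i^{\bm K}$ is the expected number of visits to $i$ starting from $i$,
\begin{equation}\label{eq:mean}
\E N_{ij}=\E[\ell_iK_{ij}]=u_ix_{ij}\le x_{ij}.
\end{equation}

Let $h_{ji}$ be the probability of ever visiting $i$ from $j$, with $h_{ii}=1$, and set $a_{ij}=K_{ij}h_{ji}$ and $d_{ij}=K_{ij}-a_{ij}$. Write $N_{ij}=M_{ij}+I_{ij}$, where $I_{ij}$ indicates that the last visit to $i$ is followed by a step to $j$. The following description of one row is standard.

\begin{lemma}\label{lem:row}
Condition on $i$ being visited. Then $y_i\sim\mathrm{Exp}(1)$. Given $\ell_i$, the $M_{ij}$ are independent Poisson variables with means $\ell_ia_{ij}$. The vector $(I_{ij})_j$ is independent of $(\ell_i,(M_{ij})_j)$, with $\E I_{ij}=g_i^{\bm K}d_{ij}$ and $\sum_jg_i^{\bm K}d_{ij}\le1$. In particular,
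\begin{equation}\label{eq:moments}
\E[N_{ij}\mid y_i]\le(y_i+1)x_{ij},\qquad \E[N_{ij}(N_{ij}-1)\mid y_i]\le(y_i^2+2y_i)x_{ij}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Indexed by local time at $i$, the excursions from $i$ form a rate one Poisson process with independent marks, stopped at the first excursion that does not return. Returning excursions with first step $j$ have rate $a_{ij}$. Non-returning excursions have total rate $1/g_i^{\bm K}$, and those with first step $j$ have rate $d_{ij}$. By Poisson splitting these processes are independent. For \eqref{eq:moments}, use $N_{ij}(N_{ij}-1)=M_{ij}(M_{ij}-1)+2M_{ij}I_{ij}$.
\end{proof}

\subsection{Cut Steps}

\begin{definition}[Cut Step]
In a path $v_0,\dots,v_r$, step $t$ goes from $v_{t-1}$ to $v_t$. It is a \emph{cut step} if $\{v_0,\dots,v_{t-1}\}\cap\{v_t,\dots,v_r\}=\emptyset$.
\end{definition}

\section{Testing Markov Chains}
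\label{sec:test}

This section describes the test and states our results. The test sees a trajectory $X_0,\dots,X_m$ and has three stages:
\begin{enumerate}
\item \textbf{Killing: } Stop the trajectory at an independent geometric time and attach holding times.
\item \textbf{Counting: } Compute a $\chi^2$ statistic and two auxiliary statistics from the counts and local times.
\item \textbf{Cutting: } Break the trajectory into blocks at several scales and count improbable cut steps in the blocks.
\end{enumerate}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and $\epsilon\in(0,1]$, and let $\bm P,\bm Q$ be any stochastic matrices on $[n]$. Given $\bm P$ and a trajectory of $\bm Q$ of length $m\ge Cn/\epsilon$ with an arbitrary start, Algorithm~\ref{alg:test} runs in polynomial time and distinguishes
\[
\text{Case 1: }\bm Q=\bm P,\qquad\text{Case 2: }\dist(\bm P,\bm Q)\ge\epsilon
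\]
with probability at least $2/3$. Conversely, any test with this guarantee needs $m\ge(n-1)/(3\epsilon)$.
\end{theorem}

Throughout, we put
\[
\theta=5/m,\qquad \bm p=(1-\theta)\bm P,\qquad \bm q=(1-\theta)\bm Q,\qquad g_i=g_i^{\bm p}.
\]
After the first stage the data are a killed chain with matrix $\bm q$. The second stage computes
\begin{equation}\label{eq:stats}
Z=\sum_{i,j}\frac{(N_{ij}-\ell_ip_{ij})^2-N_{ij}}{\ell_ip_{ij}},\qquad
U_1=\sum_i\sqrt{\frac{g_i}{\ell_i}},\qquad
U_2=\sum_{i,j}N_{ij}\,\phi(n\ell_ip_{ij}),
\end{equation}
where $\phi(z)=z^{-1/2}\one\{z\le1\}$ and pairs with $p_{ij}=0$ are omitted. The statistic $U_1$ detects states that are abandoned too early, and $U_2$ detects extremely improbable steps.

To see the purpose of the third stage, suppose that $\bm P$ has uniform rows and that $\bm Q$ follows a fixed path through $k$ states which it never revisits. This stretch adds $k\log n$ to the log-likelihood ratio, but its rows typically contribute only $O(k)$ to $Z$. What gives it away is that all its steps are cut steps.

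\begin{definition}[Blocks]\label{def:blocks}
For $s\in\{2,4,8,\dots\}$ with $s^7\le n$, let $\kappa=s^{10}/n$. While the chain holds at $i$, let \emph{breaks} arrive at Poisson rate $\kappa/g_i$. The breaks divide the trajectory into consecutive paths, called \emph{$s$-blocks}. The state at a break ends one block and begins the next, so every step lies in exactly one block. Let $\cut_s$ be the number of steps $i\to j$ that satisfy $g_ip_{ij}\le s^{-36}$ and are cut steps of their $s$-block.
\end{definition}

\begin{algorithm}[H]
\caption{Identity Test of Markov Chains}
\label{alg:test}
\begin{algorithmic}[1]
\STATE \textbf{Input}: Trajectory $X_0,\dots,X_m$ with $m\ge500$, reference matrix $\bm P$
\STATE Draw $T$ with $\Pb\{T\ge t\}=(1-\theta)^t$ for $t\ge0$. If $T>m$, \textbf{reject}
\STATE Keep $X_0,\dots,X_T$ and draw their $\mathrm{Exp}(1)$ holding times
\STATE If some step $i\to j$ has $p_{ij}=0$, \textbf{reject}
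\STATE Compute $Z,U_1,U_2$ from \eqref{eq:stats}
\STATE Draw the blocks of Definition~\ref{def:blocks} and compute $U_3=\sum_s s\,\cut_s$
\STATE \textbf{Accept} if $\max\{Z,U_1,U_2,U_3\}\le100n$, and \textbf{reject} otherwise
\end{algorithmic}
\end{algorithm}

We count arithmetic operations and draws from standard distributions at unit cost. The $g_i$ come from one matrix inversion, and cut steps are found from first and last occurrences of states, so the running time is polynomial.

The algorithm does not use $\epsilon$. In fact it competes with the likelihood ratio test against every alternative at once. Define
\[
L_t=\sum_{r=1}^t\log\frac{Q_{X_{r-1}X_r}}{P_{X_{r-1}X_r}}\in(-\infty,\infty].
\]

\begin{theorem}\label{thm:lr}
There is an absolute constant $C_0$ such that for all $\bm P$, $\bm Q$, $m\ge500$ and starting distributions, the probability that Algorithm~\ref{alg:test} accepts and $L_T>C_0n$ is at most $1/5$.
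\end{theorem}

In the setting of \cite{DDG18,CB19} a simpler test suffices. It matches the $\Omega(n/\epsilon)$ lower bound that \cite{DDG18} proved for symmetric chains.

\begin{theorem}\label{thm:sym}
If $\bm P$ and $\bm Q$ are symmetric, the upper bound of Theorem~\ref{thm:main} still holds when $U_1,U_2,U_3$ are left out of Algorithm~\ref{alg:test}. Given access to the entries of $\bm P$, this test takes $O(m)$ operations.
\end{theorem}

\section{Proof}
\label{sec:proof}

We first state five lemmas about general chains. We then treat the null case, the steps with a moderate likelihood ratio, and the steps with a large one.

For the analysis we extend the trajectory indefinitely, so that all statistics are defined even when $T>m$. Let $\cA$ be the event that no step up to time $T$ has $p_{ij}=0$ and that all four statistics are at most $100n$. The algorithm accepts exactly on $\cA\cap\{T\le m\}$. Subscripts on $\Pb$ and $\E$ indicate the matrix of the killed chain.

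\subsection{Counts and Cut Steps of a Markov Chain}

The first lemma shows that a weighted $\chi^2$ statistic has size $O(n)$, as it would for $n^2$ independent Poisson counts. It needs no mixing assumption. This lemma and the next are proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chi}
For a killed chain on $[n]$ with matrix $\bm K$ and weights $w_{ij}\ge0$ satisfying $w_{ij}K_{ij}\le1$,
\[
\E\Big|\sum_{i,j}w_{ij}\frac{(N_{ij}-\ell_iK_{ij})^2-N_{ij}}{\ell_i}\Big|\le12n .
\]
\end{lemma}

\begin{lemma}\label{lem:lin}
For a killed chain on $[n]$, coefficients $|c_{ij}|\le1$ and $\eta\in(0,1]$,
\[
\E\Big(\Big|\sum_{i,j}c_{ij}(N_{ij}-\ell_iK_{ij})\Big|-\eta\sum_{i,j}c_{ij}^2\ell_iK_{ij}\Big)_+\le\frac{3n}{\eta}.
\]
\end{lemma}

The next two lemmas concern cut steps and are proved in Appendix~\ref{app:cut}. We apply the first under the null and the second under the alternative.

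\begin{lemma}\label{lem:rare}
For a killed chain on $[n]$ and $\eta\in(0,1]$, the expected number of cut steps $i\to j$ with $x_{ij}\le\eta^3$ is at most $3\eta n$.
\end{lemma}

\begin{lemma}\label{lem:repeat}
Consider a killed chain on any finite state space and a set of marked pairs of states. Let $D$ be the number of steps along marked pairs. Then
\[
\Pb\{D\ge1\text{ and the first marked step is not a cut step}\}\le2\sqrt{\Pb\{D\ge2\}} .
\]
\end{lemma}

The last lemma, proved in Appendix~\ref{app:chain}, is the only place where the distance enters the upper bound of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:spec}
Let $\bm A$ be a nonnegative $n\times n$ matrix with row sums at most $1$ and $\rho(\bm A)\le1-\epsilon$, where $\epsilon\in(0,1]$. Then every row sum of $\bm A^t$ is at most $3^ne^{-\epsilon t/3}$.
\end{lemma}

\subsection{The Null Case}

\begin{lemma}\label{lem:null}
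If $\bm Q=\bm P$, Algorithm~\ref{alg:test} accepts with probability at least $3/4$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:chi} with $w_{ij}=1/p_{ij}$ gives $\E|Z|\le12n$. Lemma~\ref{lem:row} gives $\E U_1\le\sqrt\pi\,n\le2n$.

For $U_2$, fix a pair with $x=g_ip_{ij}>0$ and condition on $i$ being visited. Note that $z\phi(nz)\le1/n$ and $\int_0^\infty\phi=2$. By \eqref{eq:moments} the pair contributes at most
\[
\int_0^\infty(yx+x)\,\phi(nyx)\,e^{-y}\,dy\le\frac1n+\frac2n .
\]
Hence $\E U_2\le3n$.

The expected number of $s$-blocks is $1+\kappa\sum_i\E\ell_i/g_i\le1+s^{10}$. Given the past, the states of a block form a killed chain with matrix entries $p_{ij}/(1+\kappa/g_i)$. This matrix is entrywise at most $\bm p$, so its quantities $x_{ij}$ are at most $g_ip_{ij}$. Lemma~\ref{lem:rare} with $\eta=s^{-12}$ gives $\E\,\cut_s\le3n(1+s^{10})s^{-12}\le6n/s^2$. Hence $\E U_3\le6n$.

By Markov's inequality, $\cA$ fails with probability at most $0.23$. Finally, $\Pb\{T>m\}\le e^{-5}<0.01$.
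\end{proof}

\subsection{Steps with a Moderate Likelihood Ratio}

Fix an arbitrary $\bm Q$. Let
\[
B=\{(i,j):q_{ij}>8p_{ij}\},\qquad \bar B=\{(i,j):p_{ij}>0,\ q_{ij}\le8p_{ij}\}.
\]
Write $L_T=L_B+L_{\bar B}$ according to the set in which each step lies. Define the weighted number of collisions in $B$ by
\[
\Psi=\sum_{(i,j)\in B,\ p_{ij}>0}\frac{N_{ij}(N_{ij}-1)}{\ell_ip_{ij}} .
\]

\begin{lemma}\label{lem:moderate}
There is a random variable $\xi\ge0$ with $\E_{\bm q}\xi\le Cn$ such that, whenever no step has $p_{ij}=0$,
\[
\max\{L_{\bar B},\,N(B),\,\Psi\}\le3Z+\xi .
\]
\end{lemma}

\begin{proof}
In this proof $\xi$ denotes a nonnegative variable with $\E_{\bm q}\xi\le Cn$, which may change from line to line. We drop the indices $i,j$ inside sums and split $Z=Z_B+Z_{\bar B}$. Put
\[
V=\sum_{\bar B}\ell\,\frac{(q-p)^2}{p},\qquad \Lambda=\sum_{\bar B}\frac{q-p}{p}\,(N-\ell q).
\]
Lemma~\ref{lem:lin}, with $c=(q-p)/(7p)$ on $\bar B$ and $\eta=1/5$, gives $|\Lambda|\le V/4+\xi$. Lemma~\ref{lem:chi}, with $w=1/(8p)$ on $\bar B$, then gives
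\begin{equation}\label{eq:Zbar}
Z_{\bar B}=\sum_{\bar B}\frac{(N-\ell q)^2-N}{\ell p}+2\Lambda+V\ge\frac V2-\xi .
\end{equation}
The matrices $\bm p$ and $\bm q$ have equal row sums, so $\sum_{\bar B}\ell(q-p)=-\sum_B\ell(q-p)\le0$. Using $\log z\le z-1$, we get
\begin{equation}\label{eq:Lbar}
L_{\bar B}\le\sum_{\bar B}N\,\frac{q-p}{p}=\Lambda+V+\sum_{\bar B}\ell(q-p)\le\frac54V+\xi .
\end{equation}

Now let $\nu=\sum_B\ell q$. Lemma~\ref{lem:lin}, with $c=1$ on $B$ and $\eta=1/4$, gives $\nu\le\frac43N(B)+\xi$. Lemma~\ref{lem:chi}, with $w=1/q$ on $B$, gives
\begin{equation}\label{eq:Psi}
\Psi\ge8\sum_B\frac{N(N-1)}{\ell q}\ge8\big(2N(B)-\nu\big)-\xi\ge\frac{16}3N(B)-\xi .
\end{equation}
Therefore $Z_B\ge\Psi-2N(B)\ge\Psi/2-\xi$. Together with \eqref{eq:Zbar} this yields $V+\Psi\le2Z+\xi$. By \eqref{eq:Lbar} and \eqref{eq:Psi}, each of the three quantities in the lemma is at most $\frac32(V+\Psi)+\xi$.
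\end{proof}

By Markov's inequality there is an absolute constant $C_1$ such that the event
\begin{equation}\label{eq:G}
\cG=\cA\cap\big\{\max\{L_{\bar B},N(B),\Psi\}\le C_1n\big\}
\quad\text{satisfies}\quad \Pb_{\bm q}(\cA\setminus\cG)\le\frac1{10}.
\end{equation}

\subsection{Steps with a Large Likelihood Ratio}
\label{sec:large}

It remains to bound $L_B$ on $\cG$. There are only $O(n)$ steps in $B$, but each of them can carry a very large ratio.

\begin{lemma}\label{lem:large}
$\E_{\bm q}[\one_\cG L_B]\le Cn$.
\end{lemma}

We begin with a change of measure that bounds $N(B)$ in expectation, and not only on $\cG$. Let $K_{ij}=\frac n{n+1}q_{ij}$ on $B$ and $K_{ij}=q_{ij}$ elsewhere. Under $\bm K$, the probability of dying from $i$ is at least $\frac1n\sum_{j:(i,j)\in B}K_{ij}$. The chain dies exactly once, so
\begin{equation}\label{eq:budget}
\E_{\bm K}N(B)=\sum_{(i,j)\in B}u_ix_{ij}\le n .
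\end{equation}
For the rest of this subsection $u_i$, $x_{ij}$, $y_i$, $\Pb$ and $\E$ refer to $\bm K$. The symbol $g_i$ still means $g_i^{\bm p}$.

The probability of a trajectory under $\bm K$ is at least $e^{-N(B)/n}$ times its probability under $\bm q$. Given the trajectory, the holding times and breaks have the same law in both cases. Hence $\E_{\bm q}[\one_\cG L_B]\le e^{C_1}\E[\one_\cG L_B]$.

For $s\in\{2,4,8,\dots\}$ let
\[
B_s=\{(i,j)\in B: p_{ij}\le s^{-39}K_{ij}\}.
\]
If a pair of $B$ lies in exactly $k$ of these sets, then $q_{ij}/p_{ij}\le2K_{ij}/p_{ij}\le2^{40(k+1)}$. So $L_B\le40\big(N(B)+\sum_sN(B_s)\big)$ on $\cG$, and Lemma~\ref{lem:large} follows once we show that
\begin{equation}\label{eq:goal}
\E[\one_\cG N(B_s)]\le Cn/s\qquad\text{for every }s.
\end{equation}
Fix $s$. Call a pair of $B_s$ \emph{light} if $x_{ij}<s^9/n$, and \emph{heavy} otherwise. Let $D_i$ be the number of heavy steps from $i$. The next three lemmas bound the light steps, the repeated heavy steps and the first heavy steps. Together they give \eqref{eq:goal}.

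\begin{lemma}\label{lem:light}
The number $N_{\mathrm{light}}$ of light steps satisfies $\E[\one_\cG N_{\mathrm{light}}]\le Cn/s$.
\end{lemma}

\begin{proof}
By \eqref{eq:moments} and \eqref{eq:budget}, $\E\sum_By_iN_{ij}\le3n$. So the expected number of light steps from states with $y_i>s$ is at most $3n/s$. Any other light step has $n\ell_ip_{ij}\le ns^{-39}y_ix_{ij}\le s^{-2}$, and therefore contributes at least $s$ to $U_2$. On $\cG$ there are at most $100n/s$ such steps.
\end{proof}

\begin{lemma}\label{lem:repeated}
$\E\big[\one_\cG\sum_i(D_i-1)_+\big]\le Cn/s^3$.
\end{lemma}

\begin{proof}
Consider only states $i$ that have a heavy pair. Sums over $j$ run over heavy pairs. Put
\[
\lambda_i=\sum_jx_{ij},\qquad \pi_i(j)=x_{ij}/\lambda_i,\qquad r_i=\lceil\lambda_i/s^3\rceil .
\]
Then $\sum_iu_i\lambda_i\le n$, and $\pi_i$ is supported on at most $\lambda_in/s^9$ points.

Realize the chain so that the $r$th heavy step from $i$ goes to $J_{i,r}$, where the $J_{i,r}\sim\pi_i$ are drawn independently in advance. Let $\hat\pi_i$ be the empirical distribution of $J_{i,1},\dots,J_{i,r_i}$, and let $\chi_i=\sum_j\hat\pi_i(j)^2/\pi_i(j)-1$. Then
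\[
\E\chi_i=\frac{|\mathrm{supp}\,\pi_i|-1}{r_i}\le\frac n{s^6}.
\]
For $r_i<r\le D_i$ define $\zeta_{i,r}=\hat\pi_i(J_{i,r})/\pi_i(J_{i,r})$. Taken in the order in which the steps occur, the variables $\zeta_{i,r}-1$ are martingale differences with conditional variances $\chi_i$.

After the $r_i$th heavy step from $i$, the expected number of further ones is at most $\lambda_i$, by \eqref{eq:mean}. Also, the event that $i$ is visited is independent of the variables $J_{i,\cdot}$. Therefore
\begin{equation}\label{eq:mart}
\E\Big(\sum_{i,r}(\zeta_{i,r}-1)\Big)^2=\sum_i\E\big[\chi_i(D_i-r_i)_+\big]\le\sum_i\lambda_iu_i\,\E\chi_i\le\frac{n^2}{s^6}.
\end{equation}

On the other hand, the $\zeta_{i,r}$ count collisions. On $\cG$, since $1\le s^6/y_i+y_i/s^6$ and $y_ix_{ij}=\ell_iK_{ij}\ge s^{39}\ell_ip_{ij}$,
\[
\sum_{i,r}\zeta_{i,r}\le\sum_{i,j}\frac{N_{ij}(N_{ij}-1)}{r_i\pi_i(j)}
\le s^3\sum_{i,j}\frac{N_{ij}(N_{ij}-1)}{x_{ij}}
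\le s^{-30}\Psi+s^{-3}\sum_{i,j}\frac{y_iN_{ij}(N_{ij}-1)}{x_{ij}} .
\]
By \eqref{eq:moments} the last sum has expectation at most $10\sum_{i,j}u_ix_{ij}\le10n$, and $\Psi\le C_1n$ on $\cG$. Combining this with \eqref{eq:mart} gives $\E[\one_\cG\sum_i(D_i-r_i)_+]\le Cn/s^3$. Finally, $(D_i-1)_+\le(D_i-r_i)_++(r_i-1)\one\{i\text{ is visited}\}$ and $\sum_iu_i(r_i-1)\le n/s^3$.
\end{proof}

Lemma~\ref{lem:repeated} says that repetitions are few on the event $\cG$, whereas Lemma~\ref{lem:repeat} needs them to be unlikely under the law of a Markov chain. We pass from one to the other by conditioning on the heavy steps from a small random set of states. This nearly determines the number of repetitions and preserves the Markov property.

\begin{lemma}\label{lem:first}
$\E\big[\one_\cG\,|\{i:D_i\ge1\}|\big]\le Cn/s$.
\end{lemma}

\begin{proof}
If $s^7>n$, every state with a heavy pair has $\lambda_i\ge s^9/n>s^2$. The expected number of such states visited is then at most $n/s^2$. So assume $s^7\le n$, in which case the algorithm computes $\cut_s$.

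\textbf{Irregular states. } Let $k_i$ be the sum of $K_{ij}$ over the heavy pairs at $i$. Call $i$ \emph{regular} if $g_ik_i\le s^3$. A visited irregular state satisfies
\[
s<(g_i/\ell_i)^{1/3}(\ell_ik_i)^{1/3}\le\sqrt{g_i/\ell_i}+\ell_ik_i .
\]
We have $U_1\le100n$ on $\cG$, and $\E\sum_i\ell_ik_i\le n$ by \eqref{eq:mean} and \eqref{eq:budget}. So irregular states contribute at most $101n/s$ to the expectation in the lemma.

From now on, call a step \emph{marked} if it is a heavy step from a regular state. A marked step $i\to j$ has $g_ip_{ij}\le s^{-39}g_ik_i\le s^{-36}$.

\textbf{Pinning. } Let $W$ contain each state with probability $\gamma=s^6/n$, independently of everything else. Call a marked step \emph{pinned} if it starts in $W$. Let $\cF$ be generated by $W$ and the ordered list of pairs $(i,j)$ used by the pinned steps. Define the \emph{lifted path} $\tilde X_t=(X_t,b_t)$, where $b_t$ is the number of pinned steps up to time $t$.

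Given $\cF$, the probability of a lifted path is proportional to a product of an initial weight, one weight for each pair of consecutive lifted states, and a terminal weight. Indeed, an unpinned step has weight $K_{ij}$ and keeps $b_t$ fixed. A pinned step has weight $K_{ij}$ if it is the next entry of the list, and $0$ otherwise. The terminal weight is the probability of dying if the list is exhausted, and $0$ otherwise. Taking the Doob transform by the total weight of all continuations, we see that $\tilde X$ is, given $\cF$, the trajectory of a killed chain on a finite state space.

Let $Y$ be the number of regular $i$ with $D_i\ge2$, and let $\bar Y=\E[Y\mid\cF]$. Let $Y^*$ be the number of regular $i$ for which $D_i\ge1$ and the first marked step from $i$ is not a cut step of $\tilde X$. For each regular $i$, apply Lemma~\ref{lem:repeat} to $\tilde X$, marking the lifts of the heavy pairs at $i$. By Cauchy--Schwarz,
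\begin{equation}\label{eq:Ystar}
\E[Y^*\mid\cF]\le\sum_{i\text{ regular}}2\sqrt{\Pb\{D_i\ge2\mid\cF\}}\le2\sqrt{n\bar Y}.
\end{equation}

The variable $\hat Y=\gamma^{-1}|\{i\in W\text{ regular}:D_i\ge2\}|$ is $\cF$-measurable. Since $W$ is independent of the trajectory,
\[
\E(Y-\bar Y)^2\le\E(Y-\hat Y)^2\le n/\gamma=n^2/s^6 .
\]
With Lemma~\ref{lem:repeated} this gives $\E[\one_\cG\bar Y]\le Cn/s^3$, and so $\Pb(\cG\cap\{\bar Y>n/s^2\})\le C/s$. Using $Y^*\le n$ on this event and \eqref{eq:Ystar} on $\{\bar Y\le n/s^2\}$, we obtain
\begin{equation}\label{eq:Ystar2}
\E[\one_\cG Y^*]\le Cn/s .
\end{equation}

\textbf{Blocks. } At state $i$, marked steps occur at rate at most $s^3/g_i$ and breaks occur at rate $\kappa/g_i$. So after any marked step, the expected number of further marked steps in the same $s$-block is at most $s^3/\kappa=n/s^7$. Let $n_1,n_2,\dots$ be the numbers of marked steps in the successive blocks. By \eqref{eq:budget}, $\E\sum_bn_b^2\le n(1+2n/s^7)$.

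Given the trajectory and the breaks, block $b$ contains a pinned step with probability at most $\gamma n_b$. Hence the expected number of marked steps in blocks that contain a pinned step is at most
\begin{equation}\label{eq:blocks}
\gamma\,\E\sum_bn_b^2\le s^6+2n/s\le3n/s .
\end{equation}

Now take a regular $i$ with $D_i\ge1$ whose first marked step is counted neither in $Y^*$ nor in \eqref{eq:blocks}. This step is a cut step of $\tilde X$, and $b_t$ is constant on its block. It is therefore a cut step of its block, and it is counted in $\cut_s$. On $\cG$ we have $\cut_s\le100n/s$. Adding this to \eqref{eq:Ystar2}, \eqref{eq:blocks} and the bound for irregular states completes the proof.
\end{proof}

This proves \eqref{eq:goal}, and with it Lemma~\ref{lem:large}.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:lr}}

On $\cG$ we have $L_T\le C_1n+L_B$ with $L_B\ge0$. By Lemma~\ref{lem:large} and Markov's inequality, $\Pb_{\bm q}(\cG\cap\{L_T>C_0n\})\le1/10$ for a large absolute constant $C_0$. Together with \eqref{eq:G} this proves Theorem~\ref{thm:lr}. We turn to Theorem~\ref{thm:main}.

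\textbf{Case 1: } $\bm Q=\bm P$. This is Lemma~\ref{lem:null}.

\textbf{Case 2: } $\dist(\bm P,\bm Q)\ge\epsilon$. Let $\bm A=\sq(\bm P,\bm Q)$, whose row sums are at most $1$, and let $\bm\mu$ be the starting distribution. Summing over paths as in \cite{Kaz78} gives $\E e^{-L_t/2}=\bm\mu^\top\bm A^t\one$. By Lemma~\ref{lem:spec},
\[
\Pb\{L_t\le C_0n\}\le e^{C_0n/2}\,3^ne^{-\epsilon t/3}.
\]
If $m\ge Cn/\epsilon$ with $C$ large, this is at most $0.1$ for every $t\ge m/500$. The time $T$ is independent of the trajectory, and $\Pb\{T<m/500\}\le\theta(m/500+1)\le0.02$. So $\Pb\{L_T\le C_0n\}\le0.12$. By Theorem~\ref{thm:lr}, the algorithm accepts with probability at most $0.32<1/3$.

\textbf{Lower bound. } From each $i<n$, let both chains move to $i+1$ with probability $\epsilon$ and otherwise stay at $i$. Set $P_{nn}=1$ and $Q_{n1}=1$. Then $\sq(\bm P,\bm Q)$ is upper triangular with diagonal $(1-\epsilon,\dots,1-\epsilon,0)$, so $\dist(\bm P,\bm Q)=\epsilon$. Started at state $1$, the two chains can be coupled to agree until they reach $n$. By Markov's inequality this happens within $m$ steps with probability at most $\epsilon m/(n-1)$. A successful test needs total variation distance at least $1/3$, so $m\ge(n-1)/(3\epsilon)$.
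\qed

\section{Conclusion}

Identity testing of Markov chains from one trajectory has sample complexity $\Theta(n/\epsilon)$, both for symmetric chains and for arbitrary ones. This proves the conjecture of \cite{DDG18} and answers the first question of \cite{CB19}. We have not tried to optimize the constant, which is very large in the general case. Some questions remain:
\begin{enumerate}
\item Since the starting state is arbitrary, a majority vote over consecutive segments achieves error $\delta$ with $O(n\log(1/\delta)/\epsilon)$ samples. We do not determine the optimal dependence on $\delta$. Is $O((n\sqrt{\log(1/\delta)}+\log(1/\delta))/\epsilon)$ possible?
\item What is the sample complexity when both chains are unknown and one trajectory of each is given?
\item What is the cost of tolerance, where chains at distance at most $\epsilon/2$ from $\bm P$ must also be accepted?
\end{enumerate}

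\newpage
\appendix

\section{Cut Steps of a Markov Chain}
\label{app:cut}

\subsection{Proof of Lemma~\ref{lem:rare}}

The idea is that an improbable cut step from $i$ is typically followed by many other points to which $i$ could have stepped directly. Each such point gives a shortcut, and shortcuts are scarce.

The \emph{heads} of a path are its first state and the endpoints $v_t$ of its cut steps. These are distinct states. For a path $F$ and a state $i$, put
\[
\sigma_i(F)=\sum_{j\text{ a head of }F}x_{ij}.
\]
Let $F_t=(X_t,\dots,X_T)$. If $t$ is a cut step of the trajectory $X$, then the heads of $F_t$ are exactly the states $X_{t'}$ for which $t'\ge t$ is a cut step of $X$. Write $\Pb_j(F)$ for the probability that the chain started at $j$ has the complete trajectory $F$. We sort the cut steps in question into three classes.

\textbf{Class 1: many shortcuts. } We claim that
\begin{equation}\label{eq:shortcut}
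\E\sum_{t\text{ cut}}\frac{\sigma_{X_{t-1}}(F_t)}{x_{X_{t-1}X_t}}\le n .
\end{equation}
The left side is the sum of $\Pb(X)K_{X_{t-1}X_{t'}}/K_{X_{t-1}X_t}$ over all trajectories $X$ of positive probability and all pairs $t\le t'$ of cut steps of $X$. To such a triple associate the two paths
\[
X'=(X_0,\dots,X_{t-1},X_{t'},\dots,X_T),\qquad \omega=(X_t,\dots,X_{t'}).
\]
The summand equals $\Pb(X')K(\omega)$, where $K(\omega)$ is the product of the entries of $\bm K$ along $\omega$.

Because $t$ and $t'$ are cut steps, $\omega$ meets the states of $X'$ only at its final point, and $X'$ first visits that point at time $t$. So $(X',\omega)$ determines $(X,t,t')$. Now fix $X'$ and the first state of $\omega$. The sum of $K(\omega)$ is at most the probability of hitting the states of $X'$ from that state, which is at most $1$. Summing over the $n$ first states and over $X'$ proves \eqref{eq:shortcut}.

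It follows that the expected number of cut steps $t$, from $i$ to $j$ say, with $x_{ij}\le\eta^3$ and $\sigma_i(F_t)>\eta^2$ is at most $\eta n$.

\textbf{Class 2: a future that is hard to avoid. } For a path $F$ starting at $j$, let $\alpha(F)$ be the probability that the chain first meets the states of $F$ at a time $t\ge1$ and at the state $j$. By the Markov property,
\begin{equation}\label{eq:alpha}
\E\,|\{t\text{ cut}:F_t=F\}|=\alpha(F)\,\Pb_j(F).
\end{equation}
Summing over $j$ and $F$, the expected number of cut steps with $\alpha(F_t)<\eta$ is at most $\eta n$.

\textbf{Class 3: the rest. } Fix $i$, and count the cut steps from $i$ with $\alpha(F_t)\ge\eta$ and $\sigma_i(F_t)\le\eta^2$. By \eqref{eq:mean}, the expected number of steps $i\to j$ with future $F$ is at most $x_{ij}\Pb_j(F)$. So by \eqref{eq:alpha} the expected count is at most
\[
\sum_j\sum_{F:\,\sigma_i(F)\le\eta^2}x_{ij}\,\frac{\alpha(F)}{\eta}\,\Pb_j(F)
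=\frac1\eta\,\E\sum_{t\text{ cut}}x_{iX_t}\one\{\sigma_i(F_t)\le\eta^2\}.
\]
If $t_0$ is the first cut step with $\sigma_i(F_{t_0})\le\eta^2$, the last sum is at most $\sigma_i(F_{t_0})\le\eta^2$. If there is no such step, the sum is zero. So each $i$ contributes at most $\eta$, and this class contributes at most $\eta n$.
\qed

\subsection{Proof of Lemma~\ref{lem:repeat}}

Fix $\eta>0$. Let $S$ be the set of states from which a marked step occurs with probability at least $\eta$. Suppose that the first marked step is not a cut step. Then some state $v$ is visited both before and after it.

If $v\notin S$, a marked step occurs after the first visit to the complement of $S$. By the strong Markov property this has probability at most $\eta$.

If $v\in S$, the chain visits $S$ after its first marked step. From the first such visit it makes another marked step with probability at least $\eta$. So this case has probability at most $\Pb\{D\ge2\}/\eta$.

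Adding the two bounds and optimizing over $\eta$ proves the lemma.
\qed

\section{Markov Chain Properties}
\label{app:chain}

\subsection{Proof of Lemma~\ref{lem:chi}}

Use the notation of Lemma~\ref{lem:row}. Let $\Delta_{ij}=M_{ij}-\ell_ia_{ij}$ and
\[
Z_i=\frac1{\ell_i}\sum_jw_{ij}(\Delta_{ij}^2-M_{ij}),
\]
with $Z_i=0$ if $i$ is not visited.

\textbf{Removing the last exits. } Dropping indices, and using $I^2=I$,
\[
(N-\ell K)^2-N=(\Delta^2-M)+2\Delta(I-\ell d)-2I\ell d+\ell^2d^2 .
\]
The last three terms together have absolute value at most $2(M+\ell a)(I+\ell d)+2I\ell d+\ell^2d^2$. By Lemma~\ref{lem:row} and $a+d=K$, the expectation of this bound given $\ell$ is at most $4\ell Kd\,(g_i^{\bm K}+\ell)$. Multiplying by $w/\ell$ and summing over $j$ gives at most $4(1+y_i)$, which has mean $8$. So the sum in the lemma differs from $\sum_iZ_i$ by at most $8n$ in $L^1$.

\textbf{One row. } If $M$ is Poisson with mean $\mu$, then $(M-\mu)^2-M$ has mean $0$ and variance $2\mu^2$. Hence $\E Z_i^2\le2\sum_jw_{ij}^2a_{ij}^2\le2n$.

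\textbf{Two rows. } Fix $i\ne k$. Let $\cF$ be generated by the ordered sequence of visits to $\{i,k\}$ and their holding times. Given $\cF$, the pieces of trajectory that follow these visits are independent. So $Z_i$ and $Z_k$ are conditionally independent, and
\[
\E[Z_iZ_k]=\E[\bar Z_i\bar Z_k],\qquad\text{where }\bar Z_i=\E[Z_i\mid\cF].
\]
We show that $\E\bar Z_i^2\le8$. Condition on $i$ being visited.

Say that a returning excursion from $i$ has type $0$ if it avoids $k$, and type $1$ otherwise. Let $a_j^b$ be the rate of excursions of type $b$ with first step $j$, so that $a_j^0+a_j^1=a_{ij}$. Put $A_b=\sum_ja_j^b$ and $v_j^b=a_j^b/A_b$, omitting a type with $A_b=0$. The number $M_b$ of excursions of type $b$ is $\cF$-measurable. By Poisson splitting, given $\ell_i$ the variables $M_0,M_1$ are independent Poisson with means $\ell_iA_0,\ell_iA_1$. Let $\Delta_b=M_b-\ell_iA_b$.

By the Markov property at the next visit to $\{i,k\}$, given $\cF$ the first steps of these excursions are independent, with law $v^b$ for type $b$. The mean and variance of a sum of two independent binomial variables give
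\[
\E[\Delta_{ij}^2-M_{ij}\mid\cF]=\Big(\sum_bv_j^b\Delta_b\Big)^2-\sum_b(v_j^b)^2M_b .
\]
With $\Gamma_{bb'}=\sum_jw_{ij}v_j^bv_j^{b'}$, we therefore have
\[
\ell_i\bar Z_i=\Gamma_{00}(\Delta_0^2-M_0)+\Gamma_{11}(\Delta_1^2-M_1)+2\Gamma_{01}\Delta_0\Delta_1 .
\]
The three terms are orthogonal given $\ell_i$. Moreover $\Gamma_{bb'}A_b=\sum_jw_{ij}a_j^bv_j^{b'}\le1$. Hence
\[
\E[\bar Z_i^2\mid\ell_i]=2(\Gamma_{00}A_0)^2+2(\Gamma_{11}A_1)^2+4(\Gamma_{01}A_0)(\Gamma_{01}A_1)\le8 .
\]
The same bound holds for $k$, so $|\E[Z_iZ_k]|\le8$ by Cauchy--Schwarz.

Altogether $\E(\sum_iZ_i)^2\le10n^2$, and $\sqrt{10}\,n+8n\le12n$.
\qed

\subsection{Proof of Lemma~\ref{lem:lin}}

Condition on $i$ being visited, and write $N_{ij}-\ell_iK_{ij}=\Delta_{ij}+(I_{ij}-\ell_id_{ij})$. By Lemma~\ref{lem:row}, $\E\sum_j(I_{ij}+\ell_id_{ij})\le2$.

Given $\ell_i$, the sum $S_i=\sum_jc_{ij}\Delta_{ij}$ has mean zero and variance at most $V_i=\sum_jc_{ij}^2\ell_iK_{ij}$. If $V_i=0$ then $S_i=0$. Otherwise $(|S_i|-\eta V_i)_+\le S_i^2/(4\eta V_i)$, which has mean at most $1/(4\eta)$. Each state thus contributes at most $2+1/(4\eta)\le3/\eta$.
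\qed

\subsection{Proof of Lemma~\ref{lem:spec}}

Let $\bm G_z=\sum_{t\ge0}z^t\bm A^t$, which is finite for $0\le z\le1+\epsilon$. Fix $z=1+\epsilon/2$. We show by induction on $n$ that $\bm G_z\le3^n\bm G_1$ entrywise.

Let $f$ be the generating function of the weights of first returns to $i$, so that $\bm G_z(i,i)=1/(1-f(z))$. The function $f$ is convex and $f(1+\epsilon)<1$. Hence $1-f(z)\ge(1-f(1))/2$, that is, $\bm G_z(i,i)\le2\bm G_1(i,i)$. This settles the diagonal entries and the case $n=1$.

For $j\ne i$, let $\bm G'_z$ be the corresponding series for $\bm A$ with row and column $i$ deleted. The deletion does not increase the spectral radius. Splitting paths at their last visit to $i$ gives
\[
\bm G_z(i,j)=\bm G_z(i,i)\sum_{k\ne i}zA_{ik}\bm G'_z(k,j)\le2z\cdot3^{n-1}\bm G_1(i,j)\le3^n\bm G_1(i,j).
\]

Now let $\bm v=(\bm I-\bm A)\one\ge0$, so that $\bm A^t\one=\sum_{r\ge t}\bm A^r\bm v$. Then
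\[
z^t\bm A^t\one\le\bm G_z\bm v\le3^n\bm G_1\bm v=3^n\one,
\]
and $\log z\ge\epsilon/3$ finishes the proof.
\qed

\section{Deferred Proof from Section~\ref{sec:test}}

\subsection{Proof of Theorem~\ref{thm:sym}}

The null case follows from Lemma~\ref{lem:null}. Suppose that $\dist(\bm P,\bm Q)\ge\epsilon$. Let $L'_t$ be $L_t$ with every summand truncated above at $\log8$. Then $L'_T=L_{\bar B}+N(B)\log8$. By Lemma~\ref{lem:moderate} and Markov's inequality, there is an absolute constant $C_2$ such that the simplified test accepts while $L'_T>C_2n$ with probability at most $1/5$.

Next, $\E e^{-L'_t/2}=\bm\mu^\top(\bm A')^t\one$, where $A'_{ij}=\max\{\sqrt{P_{ij}Q_{ij}},\,Q_{ij}/\sqrt8\}$. The matrix $\bm A'$ is symmetric. Since $\sqrt{P_{ij}Q_{ij}}\le(P_{ij}+Q_{ij})/2$ and $1/\sqrt8\le3/8$, we have entrywise
\[
\bm A'\le\tfrac14\sq(\bm P,\bm Q)+\tfrac38(\bm P+\bm Q).
\]
The matrices on the right are symmetric and nonnegative, so their operator norms equal their spectral radii. Thus $\|\bm A'\|\le1-\epsilon/4$, and
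\[
\Pb\{L'_t\le C_2n\}\le e^{C_2n/2}\sqrt n\,e^{-\epsilon t/4}.
\]
The proof now concludes as in Case 2 of Theorem~\ref{thm:main}.

For the running time, note that
\[
Z=\sum_{i,j}\frac{N_{ij}(N_{ij}-1)}{\ell_ip_{ij}}-2T+(1-\theta)\sum_i\ell_i ,
\]
which involves only the pairs that occur in the trajectory.
\qed

\end{document}
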